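\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Shocks for the modified fractional KdV equation]{On shock formation for the modified fractional Korteweg-de Vries equation: arbitrary profiles, shock time and the threshold $\alpha=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper is concerned with shocks for $u_t\pm u^2u_x-|D|^\alpha\partial_xu=0$. For $-1<\alpha<0$ and either sign, we prove that every large multiple $\lambda\phi$ of every nonzero $\phi\in H^3(\R)$ forms a shock. We compute the first two terms of the shock time as $\lambda\to\infty$ and locate the shock, with no sign, shape or nondegeneracy assumption. The proof rests on a universal modulus of continuity. It also gives an amplitude bound for all solutions, and a scale-invariant shock criterion involving only two values of the datum and its maximum.

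We then show that shocks with the hyperbolic rate $\|u_x\|_{L^\infty}=O((T-t)^{-1})$ exist if and only if $\alpha\le0$.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the modified fractional Korteweg-de Vries (modified fKdV) equation
\begin{equation}\label{eq:main}
u_t\pm u^2u_x-|D|^\alpha\partial_xu=0,\qquad u(0,x)=\phi(x),
\end{equation}
where $u$ is real and $\alpha>-1$. We write $\|\cdot\|_q$ for the norm of $L^q(\R)$. By the classical energy method \cite{Kato,JCS}, each $\phi\in H^3(\R)$ has a unique maximal solution $u\in C([0,T);H^3)$, $T=T(\phi)$. Its $L^2$ norm is conserved, and $T<\infty$ implies $\int_0^T\|u\|_\infty\|u_x\|_\infty\,dt=\infty$.

For $-1<\alpha<0$, small, smooth and localized data give global solutions \cite{SW1}. Large data were studied by Klein, Saut and Wang \cite{KSW}. Their main theorem asserts shock formation, with bounds on the time, the location and the rate, under three slope conditions and two local amplitude conditions. These involve the $H^3$ norm of $\phi$, and require $0<A<\phi<B$ on an interval containing $\{\phi'<0\}$. On numerical grounds they also conjecture that, for the minus (defocusing) sign and $0<\alpha<1/2$, large data form shocks with the $|x|^{1/3}$ cusp of the Burgers equation.

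More is known for the nonlinearity $uu_x$. Shock formation was proved for $\alpha<-1/3$ in \cite{HT,Hur}, and simpler criteria for $\alpha<-2/5$ are given in \cite{SW2,BNR}. Oh and Pasqualotto \cite{OP} constructed shocks for all $\alpha\in[-1,0)$. For $\alpha\ge-1/3$ their data form a set of positive codimension, because the dispersion is then no longer a perturbation of the generic Burgers singularity. M\ae hlen and Xue \cite{MX} proved one-sided H\"older estimates for entropy solutions of a class of quadratic equations with weak dispersion, and used them to bound the height and the lifespan of classical solutions.

The obstruction at $\alpha=-1/3$ is also present in \eqref{eq:main}, which behaves like the quadratic equation where $u\neq0$. In the arXiv version of \cite{KSW} the whole range is reached through an $H^3$ energy identity with the coefficient $u_x$, whereas the cubic term produces $2uu_x$, see \eqref{H3} below. Moreover, read literally, the hypotheses there make $\phi$ positive and nondecreasing near $+\infty$, which is incompatible with $\phi\in L^2$. We therefore do not use that theorem.

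Our first aim is to treat the whole range $-1<\alpha<0$ with no condition on the profile, and to determine the time and the place of the shock (Theorem \ref{th:main}). As in \cite{MX}, the lifespan is bounded by means of a regularity estimate. Our flux is not convex, and we obtain the estimate from a compactness argument and a Liouville theorem. Our second aim is to find the exact range of $\alpha$ in which shocks with the rate stated in \cite{KSW} exist. It is $\alpha\le0$ (Theorem \ref{th:rate}). In particular, the conjectured defocusing shocks cannot form at the rate of a Burgers shock.

Section \ref{s2} contains the statement and proof of the main result, and Section \ref{s3} its variants. Shocks with the hyperbolic rate are constructed in Section \ref{s4} and excluded for $\alpha>0$ in Section \ref{s5}.

\section{The case $-1<\alpha<0$}\label{s2}
\subsection{Main result}
We say that $u$ \emph{forms a shock} if $T<\infty$, $u$ is bounded on $[0,T)\times\R$, and $u_x$ is unbounded there.\footnote{Then $\int_0^T\|u_x\|_\infty\,dt=\infty$. The definition in \cite{KSW} asks that $\|u_x(t)\|_\infty\to\infty$; ours asks this only of the upper limit.} Put $\sigma=-\alpha\in(0,1)$.

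For $\phi\ne0$, let $V$ solve $V_t\pm V^2V_x=0$ with $V(0)=\phi$. Its characteristics and its breaking time are
\[
x(t,a)=a\pm t\phi^2(a),\qquad T_0=\Big(\max_{a\in\R}\mp(\phi^2)'(a)\Big)^{-1}.
\]
Let $\mathcal A$ be the compact set where the maximum is attained.

\begin{theorem}\label{th:main}
\textup{(Rough version)} Let $\alpha\in(-1,0)$ and take either sign in \eqref{eq:main}. Every finite time singularity is a shock. Every large multiple of a nonzero datum forms a shock, close to the time and place at which the dispersionless solution breaks.

\textup{(Precise version)} Let $0\neq\phi\in H^3(\R)$. The constants $C,A$ below depend only on $\alpha$, and $C_\delta$ only on $\alpha$ and $\delta$.

\textup{(i)} \textbf{Amplitude.} For every $\delta\in(0,1)$,
\begin{equation}\label{amp}
M:=\sup_{0\le t<T}\|u(t)\|_\infty\le\max\big\{(1+\delta)\|\phi\|_\infty,\ C_\delta\|\phi\|_2^{\sigma/(1+\sigma)}\big\}.
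\end{equation}
Moreover, for $0<t<T$ and $x,y\in\R$,
\begin{equation}\label{mod}
|u^3(t,x)-u^3(t,y)|\le CM\Big(|x-y|^\sigma+\frac{|x-y|}{\min(t,T-t)}\Big).
\end{equation}

\textup{(ii)} \textbf{Two-point criterion.} Suppose that $\beta:=\pm(\phi^2(x)-\phi^2(y))>0$ for some $x<y$, and put $U=\max(|\phi(x)|,|\phi(y)|)$. If
\begin{equation}\label{crit}
U^2\beta>A\|\phi\|_\infty^2\,(y-x)^\sigma\log(2+U^2/\beta),
\end{equation}
then $u$ forms a shock at a time $T\le8(y-x)/\beta$. In particular, $u$ forms a shock whenever
\begin{equation}\label{crit2}
\|\phi\|_\infty^{1+\sigma}>C\|\phi\|_2^\sigma .
\end{equation}

\textup{(iii)} \textbf{Shock time.} For all large $\lambda$ the solution $u^\lambda$ with datum $\lambda\phi$ forms a shock, and
\[
T(\lambda\phi)=T_0\lambda^{-2}+T_1\lambda^{-4}+o(\lambda^{-4})\quad\text{as }\lambda\to\infty,
\]
where, with absolutely convergent integrals,
\[
T_1=\min_{a\in\mathcal A}\Big(\pm2\int_0^{T_0}(T_0-t)^2\,\partial_x\big(V|D|^\alpha V_x\big)(t,x(t,a))\,dt\Big).
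\]

\textup{(iv)} \textbf{Shock location.} Let $\mathcal S=\{x(T_0,a):a\in\mathcal A\}$ and $\varrho>0$. For all large $\lambda$,
\[
|u^\lambda_x(t,x)|\le C(\alpha,\phi,\varrho)\lambda\quad\text{if }0\le t<T(\lambda\phi)\text{ and }\operatorname{dist}(x,\mathcal S)\ge\varrho .
\]
\end{theorem}

\begin{remark}
Conditions \eqref{crit} and \eqref{crit2} contain no derivative of $\phi$ and are invariant under the scaling of \eqref{eq:main}. The first is open in the $L^\infty$ topology. The exponent $\sigma$ in \eqref{mod} and \eqref{crit} is the exact H\"older exponent of the highest periodic waves \cite{HX}.
\end{remark}

\begin{remark}
Let $\phi(x_0)\neq0$, $0<\gamma<\sigma$ and $0\ne\psi\in C_c^\infty$. Then $\phi+\ell^\gamma\psi((\cdot-x_0)/\ell)$ satisfies \eqref{crit} for small $\ell$, and its shock time is $O(\ell^{1-\gamma})$. So arbitrarily small perturbations in $H^s$, $s<\frac12+\sigma$, cause arbitrarily early shocks. This range goes above the scaling exponent $\frac12+\frac\sigma2$.
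\end{remark}

\begin{remark}
We do not prove $\|u_x\|_\infty\le C/(T-t)$ for all these shocks. Estimate \eqref{mod} gives this rate only for difference quotients of $u^3$ at distances at least $(T-t)^{1/(1-\sigma)}$. See Remark \ref{r:rate} and Theorem \ref{th:rate} for the pointwise rate. Whether it holds on an open set of data when $\alpha\ge-1/3$ is left open.
\end{remark}

\subsection{Proof of Theorem \ref{th:main}}
We work with the more general equation
\begin{equation}\label{eq:gen}
u_t+u^pu_x=Lu,\qquad Lv(x)=\int_\R K(z)\big(v(x)-v(x-z)\big)\,dz,
\end{equation}
where $p\ge2$ is an integer, and $K$ is real and odd with
\begin{equation}\label{K}
|K^{(j)}(z)|\le\kappa|z|^{\sigma-2-j},\qquad j=0,1,2.
\end{equation}
The operator $|D|^\alpha\partial_x$ has the kernel $c_\alpha\operatorname{sgn}(z)|z|^{\sigma-2}$. The reflection $x\mapsto-x$ turns the minus sign in \eqref{eq:main} into the plus sign and $K$ into $-K$, so both signs are covered.

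The operator $L$ is a skew-adjoint Fourier multiplier, and splitting the integral gives
\begin{equation}\label{Lint}
\|Lv\|_\infty\le C\|v\|_\infty^\sigma\|v_x\|_\infty^{1-\sigma}.
\end{equation}
The class \eqref{eq:gen}--\eqref{K} is preserved, with the same $\kappa$, by
\begin{equation}\label{scal}
u\mapsto M^{-1}u(M^{p/\sigma-p}t,M^{p/\sigma}x),\qquad M>0.
\end{equation}
Until the end of the proof of (ii), constants depend only on $\sigma,\kappa,p$.

Put $f(a)=a^{p+1}/(p+1)$, $f(a|k)=f(a)-f(k)-k^p(a-k)$ and $g(a)=|a|^pa$. The quantity $\Delta=|g(a)-g(k)|$ is comparable to $|a-k|(|a|+|k|)^p$, and $|f(a|k)|\le C|a-k|^2(|a|+|k|)^{p-1}$. Hence
\begin{equation}\label{elem}
|a-k|\le C\min\Big(\Delta^{\frac1{p+1}},\frac{\Delta}{|k|^{p}}\Big),\qquad
|f(a|k)|\le C\min\Big(\Delta,\frac{\Delta^2}{|k|^{p+1}}\Big).
\end{equation}
Fix a smooth even $\rho\ge0$, supported in $[-1,1]$, with integral $1$. Let $\rho_r=r^{-1}\rho(\cdot/r)$.

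\subsubsection{A universal modulus of continuity}
The first lemma follows from a computation of Dafermos \cite{Daf}, which we recall.

\begin{lemma}\label{le:liou}
Let $\Phi$ be a polynomial of degree at least two. Every continuous weak solution of $v_s+\Phi(v)_z=0$ on $\R^2$ is constant.
\end{lemma}

\begin{proof}
Let $v(s_0,z_0)=c$ with $\Phi''(c)\neq0$, say $\Phi''(c)>0$. By Peano's theorem there is a local solution of $\xi'=\Phi'(v(s,\xi))$, $\xi(s_0)=z_0$. Put $v^h=v(s,\xi(s)+h)$. For $s$ near $s_0$ and small $h$ of either sign,
\[
\frac d{ds}\int_{\xi}^{\xi+h}v\,dz=-\big[\Phi(v^h)-\Phi(v^0)-\Phi'(v^0)(v^h-v^0)\big]\le0 .
\]
Dividing by $h$ and letting $h\to0^\pm$, we find that $v^0$ is both nonincreasing and nondecreasing. Thus $v=c$ on the line $z=z_0+\Phi'(c)(s-s_0)$ near $s_0$, and by connectedness on the whole line. A nonconstant $v$ takes two such values $c$ with different $\Phi'(c)$. The two lines then meet, which is absurd.
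\end{proof}

\begin{proposition}\label{pr:mod}
Let $u\in C([0,T'];H^3)$ solve \eqref{eq:gen} with $|u|\le1$, and put $d(t)=\min(t,T'-t)$. Then
\[
|g(u(t,x))-g(u(t,y))|\le C\big(|x-y|^\sigma+|x-y|/d(t)\big).
\]
\end{proposition}

\begin{proof}
We argue by rescaling, in the manner of Simon's proof of the Schauder estimates \cite{Sim}. For each solution the best constant $\Theta$ is finite, since $u_x$ is bounded. Suppose that $\Theta\to\infty$ along a sequence of kernels and solutions; we omit the index.

\emph{Step 1: rescaling.} Choose $t_0,x_0,y_0$ at which the quotient defining $\Theta$ is at least $\Theta/2$, with $U:=|u(t_0,x_0)|\ge|u(t_0,y_0)|$. Put
\[
r=|x_0-y_0|,\qquad\theta=\frac{|u(t_0,x_0)-u(t_0,y_0)|}U\in(0,2],\qquad\tau=\frac r{\theta U^p}.
\]
Then $\theta U^{p+1}$ is comparable to $\Theta(r^\sigma+r/d(t_0))$, so
\begin{equation}\label{small}
\tau r^{\sigma-1}+\tau/d(t_0)\le CU/\Theta .
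\end{equation}
Let $X'=k^p$, $X(t_0)=x_0$, where $k(t)=(\rho_r*u(t))(X(t))$. Define $m$ and $w$ by
\[
k(t)=Um(s),\qquad u(t,X(t)+rz)=U\big(m(s)+\theta w(s,z)\big),\qquad t=t_0+\tau s,
\]
for $|s|\le d(t_0)/(2\tau)$. These intervals exhaust $\R$. We have $\int\rho w\,dz=0$ and
\begin{equation}\label{eqw}
w_s+\partial_zF(m,\theta,w)=\tilde Lw-m'/\theta,\qquad F(m,\theta,w)=\theta^{-2}f(m+\theta w|m).
\end{equation}
Here $F$ is a polynomial with $\partial_w^2F=p(m+\theta w)^{p-1}$. The kernel of $\tilde L$ satisfies \eqref{K} with $\kappa\tau r^{\sigma-1}\le C/\Theta$ in place of $\kappa$. By the definition of $\Theta$,
\begin{equation}\label{w1}
|g(m+\theta w(s,z))-g(m+\theta w(s,z'))|\le C\theta\big(|z-z'|^\sigma+|z-z'|\big).
\end{equation}
Since $w(s,\cdot)$ vanishes somewhere in $[-1,1]$, also
\begin{equation}\label{w2}
|g(m+\theta w(s,z))-g(m)|\le C\theta(1+|z|).
\end{equation}

\emph{Step 2: compactness.} Test \eqref{eqw} with $\rho$. By \eqref{Lint} and \eqref{small},
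\[
\theta\Big|\int\rho\tilde Lw\,dz\Big|\le\frac\tau U\|L(\rho_r*u)\|_\infty\le\frac{C\tau r^{\sigma-1}}U\le\frac C\Theta .
\]
Hence
\[
m'=\theta\gamma+O(\Theta^{-1}),\qquad\gamma(s)=\int\rho'F(m,\theta,w)\,dz .
\]
By \eqref{elem} and \eqref{w2} we have $\theta|\gamma|\le C$, $|\gamma|\le C|m|^{-p-1}$ and $||m(0)|-1|\le C\theta^{1/(p+1)}$. So along a subsequence $\theta\to\theta_*$ and $m\to m_*$ locally uniformly, with $m_*\equiv\pm1$ if $\theta_*=0$.

Now apply \eqref{elem} to \eqref{w1} and \eqref{w2}, using the bound $\Delta^{1/(p+1)}$ if $\theta_*>0$ and the bound $\Delta/|k|^p$ if $\theta_*=0$. On each bounded $s$-interval, far along the sequence, $|w|/(1+|z|)$ is uniformly bounded and $w$ is locally equicontinuous in $z$.

For $\psi\in C_c^\infty$, the function $\psi_0=\psi-\rho\int\psi$ has integral zero. Therefore $|\tilde L\psi_0|\le C_\psi\Theta^{-1}(1+|z|)^{\sigma-3}$. As $\sigma<1$, this is integrable against $1+|z|$, and testing \eqref{eqw} with $\psi_0$ gives
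\[
\frac d{ds}\int\psi w\,dz=\int\psi'F\,dz-\gamma\int\psi\,dz+O(\Theta^{-1}).
\]
The right side is locally bounded, so $w$ is locally equicontinuous in $(s,z)$. A subsequence converges locally uniformly to a function $w_*$ with
\[
\partial_sw_*+\partial_zF(m_*,\theta_*,w_*)=-\gamma_*(s),\qquad m_*'=\theta_*\gamma_*,
\]
where $\gamma_*$ is continuous.

\emph{Step 3: contradiction.} Put $v=w_*+\int_0^s\gamma_*$, so that $m_*+\theta_*w_*=m_*(0)+\theta_*v$. Comparing second derivatives in $v$, we get
\[
F(m_*(s),\theta_*,w_*)=\Phi(v)+c(s)v+c_1(s),\qquad\Phi=F(m_*(0),\theta_*,\cdot),
\]
with continuous $c,c_1$. Since $(m_*(0),\theta_*)\ne(0,0)$, the degree of $\Phi$ is at least two. Lemma \ref{le:liou}, applied to $v(s,z+\int_0^sc)$, shows that $v$ is constant. But $|v(0,0)-v(0,z)|=1$ for $z=1$ or $z=-1$.
\end{proof}

Estimate \eqref{mod} will follow from Proposition \ref{pr:mod} and \eqref{scal} once we know that $M$ is finite.

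\subsubsection{Estimates along mollified characteristics}
Let $u$ be as in Proposition \ref{pr:mod}. Put $r(t)=d(t)^{1/(1-\sigma)}$, $\nu=\sigma/(1-\sigma)$ and $\bar u(t)=\rho_{r(t)}*u(t)$, with $\bar u=u$ at $t=0,T'$. The function $\bar u$ is continuous and uniformly Lipschitz in $x$. So the \emph{paths} $X'=\bar u^p(t,X)$ exist on $[0,T']$ and never meet. Along them,
\[
\frac d{dt}\bar u=L\bar u+\mathcal R,
\]
where, with $\tilde\rho=-(z\rho)'$,
\[
\mathcal R(x)=\frac{r'}r\int\tilde\rho_r(z)\big(u(x-z)-\bar u(x)\big)\,dz-\int\rho_r'(z)f\big(u(x-z)|\bar u(x)\big)\,dz .
\]

\begin{lemma}\label{le:path}
Let $0<U\le1$ and $\Lambda=1/(U^pd(t))$. If $|\bar u(t,x_i)|\ge U/4$ for $i=1,2$, then
\begin{gather*}
|\mathcal R(x_i)|\le CU^{-p-1}d^{\nu-1},\qquad|L\bar u(x_i)|\le C\Lambda^{1-\sigma},\\
|L\bar u(x_1)-L\bar u(x_2)|\le C\Lambda|x_1-x_2|^\sigma .
\end{gather*}
\end{lemma}

\begin{proof}
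The number $\bar u(x_i)$ is a value of $u$ at distance at most $r$ from $x_i$, and $r^{\sigma-1}=1/d$. Proposition \ref{pr:mod} thus gives
\[
|g(u(x_i-z))-g(\bar u(x_i))|\le C(|z|+r)/d .
\]
By \eqref{elem} we get $|u(x_i-z)-\bar u(x_i)|\le C\Lambda(|z|+r)$ and $|\mathcal R(x_i)|\le CU^{-p-1}r/d^2$. The latter is the first estimate. Next,
\[
\bar u(x_i)-\bar u(x_i-z)=\int\big(\rho_r(y)-\rho_r(y-z)\big)\big(u(x_i-y)-\bar u(x_i)\big)\,dy
\]
is bounded by $\min(2,C\Lambda|z|)$, which gives the second.

For the third, let $Z=|x_1-x_2|$ and write $L\bar u(x_i)=\int K(x_i-y)(\bar u(x_i)-\bar u(y))\,dy$. The region $|y-x_1|\le2Z$ contributes $O(\Lambda Z^\sigma)$ to each integral. Outside it, the difference of the integrands is
\[
\big(K(x_1-y)-K(x_2-y)\big)\big(\bar u(x_1)-\bar u(y)\big)+K(x_2-y)\big(\bar u(x_1)-\bar u(x_2)\big),
\]
which is $O(\Lambda Z|y-x_1|^{\sigma-2})$.
\end{proof}

\subsubsection{Proof of (i)}
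Estimate \eqref{amp} follows from the case $p=2$ of the next lemma.

\begin{lemma}\label{le:amp}
For each $\delta\in(0,1)$ there is $\eta>0$ with the following property. If $T'<T$ and $M:=\max_{[0,T']\times\R}|u|>(1+\delta)\|\phi\|_\infty$, then
\[
T'\ge\eta M^{p/\sigma-p},\qquad\|\phi\|_2\ge\eta M^{1+p/(2\sigma)} .
\]
\end{lemma}

\begin{proof}
Decreasing $T'$ and using \eqref{scal}, we may assume $|u(T',x_0)|=M=1$. Follow the path through $(T',x_0)$ backward. While $|\bar u|\ge1/2$ on it, Lemma \ref{le:path} gives $|\frac d{dt}\bar u|\le C(d^{\sigma-1}+d^{\nu-1})$. The integral of this bound over $[\max(0,T'-2t_0),T']$ is at most $C(t_0^\sigma+t_0^\nu)$. Fix $t_0$ so that this is less than $\delta/2$.

On this part of the path $|\bar u|>(1+\delta)^{-1}>\|\phi\|_\infty$, so $T'>2t_0$. At time $T'-t_0$ we have $r=t_0^{1/(1-\sigma)}$, and $\frac12\le|\bar u|\le\|\rho_r\|_2\|\phi\|_2$.
\end{proof}

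\subsubsection{Proof of (ii)}
Let $\ell=y-x>0$, $\beta=\phi^p(x)-\phi^p(y)>0$ and $U=\max(|\phi(x)|,|\phi(y)|)$. We show that, for $A$ large,
\begin{equation}\label{critp}
U^2\beta>A\|\phi\|_\infty^2\ell^\sigma\log(2+U^p/\beta)\quad\Longrightarrow\quad T\le8\ell/\beta .
\end{equation}
It suffices to prove $T\le2\ell/\beta$ when $\phi(x),\phi(y)$ have the same sign and moduli in $[U/2,U]$. Indeed, otherwise keep an endpoint where $|\phi|=U$, and move the other to an intermediate point where $\phi$ takes half that value. The new drop is $(1-2^{-p})U^p\ge\beta/4$, and the hypothesis persists with $A/8$ in place of $A$.

Suppose that $T>T':=2\ell/\beta$. The hypothesis is invariant under \eqref{scal}, so we normalize $\max_{[0,T']\times\R}|u|=1$. Then $\ell^\sigma\le C\beta/A\le1$ and $T'\le C\ell^{1-\sigma}/A$. For $A$ large, Lemma \ref{le:amp} gives $\|\phi\|_\infty\ge1/2$, and so
\begin{equation}\label{hyp}
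\ell^\sigma\log(2+U^p/\beta)\le CU^2\beta/A .
\end{equation}
The number $h=|\phi(x)-\phi(y)|\le U$ is comparable to $\beta U^{1-p}$. By \eqref{hyp},
\begin{align*}
\int_0^{T'}U^{-p-1}d^{\nu-1}\,dt&\le CU^{-p-1}\ell^\sigma\le Ch/A,\\
\int_0^{T'}\Lambda^{1-\sigma}\,dt&\le C(\ell^\sigma/\beta)(\beta/U^p)^{1-\sigma}\le CU/A,\\
\int_0^{T'}\min(\Lambda^{1-\sigma},\Lambda\ell^\sigma)\,dt&\le CU^{-p}\ell^\sigma\log(2+U^p/\beta)\le Ch/A.
\end{align*}
The last integral is split at $d=\ell/U^p$.

Let $X_1,X_2$ be the paths from $x,y$, and put $v_i=\bar u(t,X_i)$. Consider the largest interval starting at $0$ on which
\begin{equation}\label{boot}
|v_i-v_i(0)|\le\eta_1U,\qquad|(v_1-v_2)-(v_1-v_2)(0)|\le\eta_1h .
\end{equation}
Here $\eta_1=\eta_1(p)$ is so small that \eqref{boot} implies $|v_i|\ge U/4$ and, after factoring, $v_1^p-v_2^p\ge\frac23\beta$. On this interval
\[
0<X_2-X_1\le\ell-\tfrac23\beta t .
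\]
Lemma \ref{le:path} and the three integrals improve \eqref{boot}, replacing $\eta_1$ by $C/A$. So the interval is all of $[0,T']$, and the last display is false at $t=T'$. This proves \eqref{critp}. By (i), the singularity is a shock.

Finally, assume \eqref{crit2}. Take $x$ with $|\phi(x)|=U=\|\phi\|_\infty$, and the first $y>x$ with $|\phi(y)|=U/2$. Then $\beta=\frac34U^2$ and $\ell\le4\|\phi\|_2^2/U^2$, so \eqref{crit} holds if $C$ is large. \qed

\subsubsection{Proof of (iii)}
From now on $p=2$, and constants may depend on $\phi$. Replacing $\phi$ by a multiple, assume $\|\phi\|_\infty=1/2$. Put $\e=\lambda^{-2}$ and $v(t,x)=\lambda^{-1}u^\lambda(\e t,x)$. Then
\begin{equation}\label{eq:v}
v_t+v^2v_x=\e Lv,\qquad v(0)=\phi,
\end{equation}
with lifespan $T^\e=\lambda^2T(\lambda\phi)$. By (i), $|v|\le1$ for small $\e$. We follow the slope by the method of \cite{CE,SW2} until it is much larger than $1/\e$, and then apply (ii).

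\emph{Step 1: the slope.} Let
\[
b=v^2,\qquad G=2\partial_x(vLv),\qquad\tau(t)=\big(\max_x(-b_x)\big)^{-1}.
\]
We have $b_{xt}+bb_{xx}+b_x^2=\e G$ and $\tau(0)=T_0$. The function $\tau$ is locally Lipschitz, and evaluation at a maximum point gives, almost everywhere,
\begin{equation}\label{tau}
|\tau'+1|\le\e\tau^2\|G\|_\infty .
\end{equation}
Let $[0,t_1)\subset[0,T^\e)$ be the largest interval on which
\begin{equation}\label{boot2}
\tau>\tau_1:=\e^{15/14},\qquad\e\tau^2\big(\|G\|_\infty+\|Lv_x\|_\infty\big)<1-1/\varkappa,\qquad\varkappa:=\tfrac{21}{20}.
\end{equation}
There $\tau'\le-1/\varkappa$. Hence, for $Y\ge0$ and $n>0$, an inequality $Y'\le nY/\tau+C\tau^{-q}$ implies $(\tau^{n\varkappa}Y)'\le C\tau^{n\varkappa-q}$.

Along the characteristics of $v$ we have $\frac d{dt}v_x=-b_xv_x+\e Lv_x$. Integration by parts, justified by the usual regularization, gives
\begin{align}
\tfrac12\tfrac d{dt}\|v_{xx}\|_2^2&=-\tfrac52\int b_xv_{xx}^2\,dx,\notag\\
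\tfrac12\tfrac d{dt}\|v_{xxx}\|_2^2&=-\tfrac72\int b_xv_{xxx}^2\,dx-14\int v_x^2v_{xx}v_{xxx}\,dx.\label{H3}
\end{align}
We obtain successively
\[
\|v_x\|_\infty\le C\tau^{-\varkappa},\qquad\|v_{xx}\|_2\le C\tau^{-5\varkappa/2},\qquad\|v_{xxx}\|_2\le C\tau^{1-9\varkappa/2}.
\]
The inequality $\|v_{xx}\|_\infty\le C\|v_x\|_\infty^{1/3}\|v_{xxx}\|_2^{2/3}$ and \eqref{Lint} then yield
\begin{equation}\label{G}
\|b_{xx}\|_\infty+\|Lv_x\|_\infty+\|G\|_\infty\le C\tau^{-17/6}.
\end{equation}
Since $\e\tau_1^{-5/6}=\e^{3/28}$, the second condition in \eqref{boot2} is improved for small $\e$. The $H^3$ norm stays bounded on $[0,t_1)$. Thus $t_1<T^\e$ and $\tau(t_1)=\tau_1$. By \eqref{tau} and \eqref{G},
\begin{equation}\label{tau2}
|t_1+\tau_1-t-\tau(t)|\le C\e\tau(t)^{1/6},\qquad0\le t\le t_1 .
\end{equation}

\emph{Step 2: the shock.} At time $t_1$ take $x$ with $b_x(x)=-1/\tau_1$, and let $\ell=c\tau_1^{11/6}$ with $c$ small. By \eqref{G},
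\[
\beta:=b(x)-b(x+\ell)\ge\frac\ell{2\tau_1},\qquad U:=|v(x)|\ge\frac1{2\tau_1\|v_x\|_\infty}\ge c'\tau_1^{1/20}.
\]
Hence $U^2\beta\ge c''\tau_1^{14/15}=c''\e$. Condition \eqref{crit} for the datum $\lambda v(t_1)$ follows from $U^2\beta>A\e\ell^\sigma\log(2+1/\beta)$, which holds for small $\e$. So a shock forms, and $T^\e\le t_1+16\tau_1$. With \eqref{tau2} we get
\begin{equation}\label{Te}
|T^\e-t-\tau(t)|\le C\e\tau(t)^{1/6}+C\e^{15/14},\qquad0\le t\le t_1.
\end{equation}

\emph{Step 3: the second term.} Fix $t_2<T_0$. By \eqref{tau2}, $\tau(t)=T_0-t+O(\e)$ on $[0,t_1]$. So for small $\e$ we have $t_2<t_1$, and $v$ is bounded in $H^3$ on $[0,t_2]$ uniformly in $\e$. The $L^2$ energy estimate gives $\|v-V\|_2=O(\e)$ there. By interpolation, $v\to V$ in $H^2\cap W^{2,\infty}$, and $G\to G_0:=2\partial_x(VLV)$ uniformly.

Let $\mathcal B$ be the compact set $\{a:-(\phi^2)'(a)\ge1/(2T_0)\}$. For $a\in\mathcal B$, let $\tau_a=-1/b_x$ along the characteristic of $v$ issued from $a$. Then $\tau_a'=-1+\e\tau_a^2G$. Therefore, uniformly on $\mathcal B$,
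\begin{gather*}
\tau_a(t_2)=\tau_a(0)-t_2+\e H(t_2,a)+o(\e),\\
H(t_2,a)=\int_0^{t_2}(\tau_a(0)-t)^2G_0(t,x(t,a))\,dt .
\end{gather*}
For small $\e$ we have $\tau(t_2)=\min_{\mathcal B}\tau_a(t_2)$. The functions $\tau_a(0)$ and $H(t_2,a)$ are continuous in $a$, and $\tau_a(0)\ge T_0$ with equality exactly on $\mathcal A$. It follows that
\[
t_2+\tau(t_2)=T_0+\e\min_{\mathcal A}H(t_2,\cdot)+o(\e).
\]
Together with \eqref{Te}, this gives
\[
\limsup_{\e\to0}\Big|\frac{T^\e-T_0}\e-\min_{\mathcal A}H(t_2,\cdot)\Big|\le C(T_0-t_2)^{1/6}.
\]
By \eqref{G}, $|G_0|\le C(T_0-t)^{-17/6}$. So the integrals defining $T_1$ converge absolutely, uniformly on $\mathcal A$. Letting $t_2\to T_0$ ends the proof. \qed

\begin{remark}\label{r:rate}
If $\sigma>2/5$, take $\varkappa$ close to $1$ in Step 1. Then \eqref{Lint} bounds $\|G\|_\infty+\|Lv_x\|_\infty$ by $C\tau^{-q}$ with $q<2$, and the bootstrap closes with no lower bound on $\tau$. As in \cite{SW2,BNR}, this gives $(T-t)\max_x\mp\partial_x(u^\lambda)^2\to1$ for all large $\lambda$.
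\end{remark}

\subsubsection{Proof of (iv)}
We show that smoothness propagates locally, whatever happens at a distance.

\begin{lemma}\label{le:loc}
There is $\eta=\eta(\sigma,\kappa)>0$ with the following property. Let $v\in C([0,T');H^3)$ solve the equation in \eqref{eq:v}, with $|v|\le1$. Assume that $\e R^\sigma\le\eta$ and
\[
\sum_{j=1,2}R^{j-1/2}\|\partial_x^jv(0)\|_{L^2(-R,R)}\le\eta .
\]
Then $|v_x|\le C/D$ wherever $D(t,x):=R-2t-|x|>0$.
\end{lemma}

\begin{proof}
The function
\[
S(t)=\sup_{x:\,D(t,x)>0}\ \sum_{j=1,2}D^{j-1/2}\|\partial_x^jv(t)\|_{L^2(x-D/2,\,x+D/2)}
\]
is continuous, and $S(0)\le\eta$. Suppose that $S\le\delta\le1$ on $[0,t_0]$. By Sobolev's inequality, $|v_x|\le C\delta/D$.

Fix $x_0$ with $D(t_0,x_0)>0$, and put $l(t)=D(t,x_0)$. On the interval $J=\{|x-x_0|\le\frac78l\}$ we have $|v_x|\le C\delta/l$ and $\|\partial_x^jv\|_{L^2(J)}\le Cl^{1/2-j}$. Let $\chi=\chi_0(|x-x_0|/l)$, where $\chi_0$ is smooth, nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ beyond $\frac34$. Since $l'=-2$ and $|v|\le1$, we have $\chi_t+v^2\chi_x\le0$.

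The commutator $[\chi,L]$ has the kernel $K(x-y)(\chi(y)-\chi(x))$. We apply it to $\partial_x^jv$, using Young's inequality for $y\in J$ and $j$ integrations by parts for $y\notin J$. This gives
\[
\|[\chi,L]\partial_x^jv\|_2\le Cl^{\sigma-1/2-j}.
\]
Now $(\partial_t+v^2\partial_x-\e L)\partial_x^jv$ equals $-2vv_x^2$ for $j=1$, and $-6vv_xv_{xx}-2v_x^3$ for $j=2$. So $N_j=\|\chi\partial_x^jv\|_2$ satisfy
\[
N_1'\le\frac{C\delta}lN_1+C\e l^{\sigma-3/2},\qquad N_2'\le\frac{C\delta}lN_2+\frac{C\delta}{l^2}N_1+C\e l^{\sigma-5/2}.
\]
For $Y=l^{1/2}N_1+l^{3/2}N_2$ we get $Y'\le(C\delta-1)Y/l+C\e l^{\sigma-1}$. Fix $\delta$ with $C\delta\le1$. Then $Y(t_0)\le\eta+C\e R^\sigma$, whence $S(t_0)\le C\eta<\delta$ for small $\eta$. The lemma follows by continuity.
\end{proof}

For $t$ near $T_0$, the derivatives $V_x$ and $V_{xx}$ are bounded on $\{\operatorname{dist}(x,\mathcal S)\ge\varrho/2\}$, since $\partial_ax(t,a)$ is bounded below there. Fix $R\le\varrho/2$ small and put $t_2=T_0-R/8$. We know that $v(t_2)\to V(t_2)$ in $H^2$. So for small $\e$, Lemma \ref{le:loc} applies from time $t_2$, centered at any $x$ with $\operatorname{dist}(x,\mathcal S)\ge\varrho$. Since $T^\e<T_0+R/8$, it gives $|v_x(t,x)|\le C/R$ for $t_2\le t<T^\e$. On $[0,t_2]$, $v_x$ is bounded by Step 3 above. This proves (iv) and completes the proof of Theorem \ref{th:main}. \qed

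\section{Variants: the modified Whitham and generalized fKdV equations}\label{s3}
The modified Whitham equation is $u_t\pm u^2u_x+W*u_x=0$, where convolution with $W$ has the symbol $\sqrt{\tanh\xi/\xi}$. The kernel $W$ is even, it differs from a multiple of $|z|^{-1/2}$ by a smooth function, and it decays rapidly with all its derivatives \cite{EWah}. So $Lv=-W*v_x$ has the form \eqref{eq:gen} with $K=W'$, and \eqref{K} holds with $\sigma=1/2$. Section \ref{s2} therefore also proves the following.

\begin{theorem}
\textup{(a)} Theorem \ref{th:main} holds for the modified Whitham equation, with $\sigma=1/2$ and with $|D|^\alpha V_x$ replaced by $-W*V_x$.

\textup{(b)} Let $p\ge2$ be an integer and $\sigma=-\alpha\in(0,1)$. Every $H^3$ solution of $u_t\pm u^pu_x-|D|^\alpha\partial_xu=0$ satisfies \eqref{amp} with the exponent $2\sigma/(p+2\sigma)$ in place of $\sigma/(1+\sigma)$. Under the hypothesis of \eqref{critp}, with $\beta=\pm(\phi^p(x)-\phi^p(y))>0$, it forms a shock. In particular, all large multiples of every nonzero datum form shocks.
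\end{theorem}

\section{The blow-up rate}\label{s4}

\begin{theorem}\label{th:rate}
Let $\alpha>-1$ and take either sign in \eqref{eq:main}. There is an $H^3$ solution forming a shock with $\|u_x(t)\|_\infty=O((T-t)^{-1})$ if and only if $\alpha\le0$. More precisely:

\textup{(a)} If $-1<\alpha\le0$, there is such a solution with $(T-t)\|\partial_x(u^2)\|_\infty\to1$.

\textup{(b)} If $\alpha>0$ and an $H^3$ solution forms a shock, then $\alpha<6/5$ and, for some $c>0$,
\[
1+\int_0^t\|u_x\|_\infty\,dt'\ge c\,(T-t)^{-5\alpha/(6-5\alpha)},\qquad0\le t<T.
\]
\end{theorem}

Part (b) is proved in Section \ref{s5}. It does not decide whether faster shocks exist for small $\alpha>0$.

\begin{proof}[Proof of (a)]
For $\alpha=0$ this follows from the method of characteristics. Let $\alpha<0$. We use the idea of Oh and Pasqualotto \cite{OP} that dispersion is a perturbation of a sufficiently degenerate Burgers singularity, and we solve backward from the singular time.

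As before we reduce to \eqref{eq:gen} with $p=2$ and $K=c\operatorname{sgn}(z)|z|^{\sigma-2}$. This equation is invariant under $(t,x)\mapsto(-t,-x)$. In a frame moving with unit speed it reads
\[
\mathcal E(u):=u_t+(u^2-1)u_x-Lu=0 .
\]
So it suffices to find a bounded solution $u\in C((0,t_0];H^3)$ with $\|u_x\|_\infty\le C/t$ and $t\|\partial_x(u^2)\|_\infty\to1$ as $t\to0$. Below, $n$ is a large odd integer, and $t_0$ is small depending on $n$.

\emph{Step 1: function classes.} Take $\varphi\in C_c^\infty$ with $\varphi(a)=\sqrt{1+a}$ for $|a|\le\frac12$. Define
\[
X(t,a)=a^n+t(\varphi^2(a)-1),\qquad u_0(t,X(t,a))=\varphi(a).
\]
Then $\mathcal E(u_0)=-Lu_0$ and $\|\partial_x(u_0^2)\|_\infty=1/t$. Put
\[
J=X_a,\qquad q=|a|+t^{\frac1{n-1}},\qquad r=|x|+t^{\frac n{n-1}},\qquad h=\min(r^{1/n},r^{-2/3}).
\]
At $x=X(t,a)$ we have $r\asymp q^n$, $J\asymp q^{n-1}$ and $|\partial_a^iJ|\le Cq^{n-1-i}$. Write $w\in S^\mu_k$ if $|\partial_x^iw|\le Ct^\mu hr^{-i}$ for $i\le k$. Equivalently, $|\partial_a^i(w\circ X)|\le Ct^\mu hq^{-i}$ for $i\le k$. If $\chi\in C_c^\infty$ equals $1$ near $0$, then $u_0-\chi\in S^0_k$ for all $k$. With $\theta=\sigma/2$, we claim three properties.

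(1) Multiplication by $u_0$, or by an element of $S_k^0$, preserves $S_k^\mu$. If $w_i\in S_{k+1}^{\mu_i}$, then $\partial_x(w_1w_2)\in S_k^{\mu_1+\mu_2-1}$. This holds because $h\le1$ and $h/r\le1/t$.

(2) $L$ maps $S^\mu_{k+1}$ into $S_k^{\mu+\theta-1}$, and $Lu_0\in S_k^{\theta-1}$. To see this, fix $x$ and split $w$ by a cutoff equal to $1$ on $|y-x|\le r/4$ and to $0$ on $|y-x|\ge r/2$. Apply \eqref{Lint} to the inner part and differentiate the kernel in the outer part. For $1/n<1-\sigma$ this gives
\[
|\partial_x^iLw|\le Ct^\mu\Big(hr^{\sigma-1-i}+\int_{|y-x|\ge r/4}\frac{h(t,y)\,dy}{|x-y|^{2+i-\sigma}}\Big)\le Ct^\mu hr^{\sigma-1-i}.
\]
The function $L\chi$ obeys the same bound with $\mu=0$. Finally, $r^{\sigma-1}\le t^{\theta-1}$ for large $n$.

(3) If $E\in S_k^{\mu-1}$, $\mu>0$ and $k\le n-1$, then $w_t+((u_0^2-1)w)_x=-E$ has a solution in $S_k^\mu$. It is given by
\[
w\circ X=-J^{-1}\int_0^tJ\,(E\circ X)\,dt' .
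\]
The bounds follow because, for fixed $a$ and $i\le n-1$, the value of $q^{n-1-i}h$ at a time $t'\le t$ is at most $C$ times its value at time $t$.

\emph{Step 2: an approximate solution.} We construct $u_j$ with
\[
u_j-u_0\in S^\theta_{n-j},\qquad\mathcal E(u_j)\in S_{n-1-j}^{(j+1)\theta-1}.
\]
For $j=0$ this is (2). Given $u_j$, let $w$ be given by (3) with $E=\mathcal E(u_j)$, and put $u_{j+1}=u_j+w$. By (1) and (2),
\[
\mathcal E(u_{j+1})=\partial_x\big[w\,(u_j^2-u_0^2+u_jw+w^2/3)\big]-Lw\in S_{n-2-j}^{(j+2)\theta-1}.
\]
Let $u_*=u_{n-5}$. Since $r\ge t^2$, for large $n$ we have
\[
\|\mathcal E(u_*)\|_{H^3}\le Ct^{99},\qquad\|\partial_x^iu_*\|_\infty\le Ct^{-2i}\quad(0\le i\le4).
\]
Also $\|\partial_xu_*\|_\infty\le C/t$ and $t\|\partial_x(u_*^2)\|_\infty=1+O(t^\theta)$.

\emph{Step 3: an exact solution.} Let $t_k\downarrow0$. Solve the equation with $u(t_k)=u_*(t_k)$, and put $e=u-u_*$. Then
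\[
e_t+\partial_x\big((u_*^2-1)e+u_*e^2+e^3/3\big)-Le=-\mathcal E(u_*).
\]
While $\|e\|_{H^3}\le1$, the energy estimate gives, for $i\le3$,
\[
\frac d{dt}\|\partial_x^ie\|_2\le\frac4t\|\partial_x^ie\|_2+Ct^{-8}\Big(\sum_{l<i}\|\partial_x^le\|_2+\|e\|_{H^3}^2\Big)+Ct^{99}.
\]
Here we used $(i+\frac12)\|\partial_x(u_*^2)\|_\infty\le4/t$. Hence $Y=\sum_{i\le3}t^{9i}\|\partial_x^ie\|_2$ satisfies $Y'\le40Y/t+Ct^{99}$ as long as $Y\le t^{70}$. It follows that the solution exists on $[t_k,t_0]$ and $Y\le Ct^{100}$, uniformly in $k$.

A subsequence converges locally uniformly to a solution on $(0,t_0]$ with $\|u-u_*\|_{H^3}\le Ct^{73}$. By uniqueness it belongs to $C((0,t_0];H^3)$, and it has the required properties.
\end{proof}

\section{The case $\alpha>0$}\label{s5}
Theorem \ref{th:rate}(b) comes from a polynomial substitute for the usual exponential energy bound.

\begin{proposition}\label{pr:poly}
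Let $\alpha>0$, and let $u\in C([0,T);H^3)$ solve \eqref{eq:main} with $|u|\le M$. Put $I(t)=1+\int_0^t\|u_x\|_\infty\,dt'$. Then
\[
\|u_x(t)\|_\infty\le C(\alpha,M,\|\phi\|_{H^3})\,I(t)^{6/(5\alpha)} .
\]
\end{proposition}

At a shock $I(t)\to\infty$. The inequality $I'\le CI^{6/(5\alpha)}$ then forces $\alpha<6/5$, and integrating it from $t$ to $T$ gives Theorem \ref{th:rate}(b).

We use a modified energy in the style of \cite{CKSTT}. For the quadratic equation with weak dispersion, related corrections appear in \cite{MPV}. Rimah Said \cite{Rim} obtained an improved continuation estimate for its paralinearization.

\subsection{The multiplier}
Let $\Gamma=\{\xi\in\R^4:\sum\xi_j=0\}$, with coordinates $(\xi_2,\xi_3,\xi_4)$. Let $\mathcal W$ be the Wiener algebra of functions
\[
m(\xi)=\int_{\R^3}k(y)e^{i(y_2\xi_2+y_3\xi_3+y_4\xi_4)}\,dy,\qquad\|m\|_{\mathcal W}=\|k\|_{L^1}.
\]
The norm is invariant under dilations and permutations. Put
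\[
\mathcal M(m;v_1,\dots,v_4)=\iint k(y)\,v_1(x)\prod_{j=2}^4v_j(x+y_j)\,dx\,dy=c\int_\Gamma m\prod_{j=1}^4\widehat{v_j}(\xi_j).
\]
Let $\omega(\xi)=\xi|\xi|^\alpha$. Fix a smooth even $a:\R\to[0,1]$, equal to $0$ for $|\xi|\le\frac12$ and to $1$ for $|\xi|\ge1$. Define
\[
m(\xi)=\frac{\sum_j\xi_ja(\xi_j)}{\sum_j\omega(\xi_j)} .
\]

\begin{lemma}\label{le:mult}
We can write $m=\sum_R\sum_{l\le l_0}m_{R,l}$, with $R\ge1/4$ dyadic, where $\|m_{R,l}\|_{\mathcal W}\le CR^{-\alpha}$ and $m_{R,l}$ is supported in $\max|\xi_j|\le2R$. After a permutation of the variables, each piece is of one of two types:

\textup{(A)} $|\xi_1|,|\xi_2|,|\xi_3|\ge c_0R$ on its support;

\textup{(B)} $|\xi_1|,|\xi_2|\ge c_0R$ on its support, and $\|\partial_{\xi_2}m_{R,l}\|_{\mathcal W}\le CR^{-1-\alpha}$.

\noindent Here $l_0$, $C$ and $c_0\in(0,1)$ depend only on $\alpha$.
\end{lemma}

\begin{proof}
With $A_R(\zeta)=\zeta(a(R\zeta)-1)$ we have
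\begin{equation}\label{quot}
R^\alpha m(R\zeta)=\sum_jA_R(\zeta_j)\Big/\sum_j\omega(\zeta_j).
\end{equation}
The functions $A_R,A_R'$ are bounded in $\mathcal FL^1(\R)$, and $A_R$ is bounded in $C^\infty$ on compact sets avoiding $0$, uniformly in $R$. Since $\alpha>0$, both $\omega$ and $\omega'$ are locally in $\mathcal FL^1(\R)$. Composing an element of $\mathcal FL^1(\R)$ with a linear form on $\Gamma$ gives a multiplier of $\mathcal W$, with no larger norm.

We show that near each $\zeta^0\in\Gamma\setminus\{0\}$ the quotient \eqref{quot} agrees with a bounded family in $\mathcal W$. By the local form of Wiener's lemma, it suffices to cancel the zeros of the denominator. We distinguish three cases, according to how many of $\zeta_1+\zeta_2$, $\zeta_1+\zeta_3$, $\zeta_1+\zeta_4$ vanish at $\zeta^0$.

If none vanishes, the denominator is nonzero. This follows from the strict superadditivity of $\omega$ on $(0,\infty)$ when only one coordinate has a given sign, and from its strict convexity when there are two of each sign.

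If exactly one vanishes, say $\zeta_1+\zeta_2$, then $|\zeta_1^0|\neq|\zeta_3^0|$. For odd $F$,
\begin{equation}\label{fact}
\sum_jF(\zeta_j)=(\zeta_1+\zeta_2)\big(F[\zeta_1,-\zeta_2]-F[\zeta_3,-\zeta_4]\big),
\end{equation}
where $F[s,t]=\int_0^1F'(\vartheta s+(1-\vartheta)t)\,d\vartheta$. The second factor is locally bounded in $\mathcal W$ for $F=A_R$ and for $F=\omega$. In the latter case its value at $\zeta^0$ is $\omega'(\zeta_1^0)-\omega'(\zeta_3^0)\ne0$.

If two vanish, all $|\zeta_j^0|$ are equal and nonzero. Near $\zeta^0$ both sums are uniformly smooth and divisible by the product of the two linear forms. For the denominator, the quotient at $\zeta^0$ is $\omega''(\zeta_1^0)\neq0$.

Now use a dyadic partition of unity, and a finite partition of the annulus $\frac12\le\max|\zeta_j|\le2$ subordinate to small neighborhoods as above. A point with at least three nonzero coordinates gives type (A). Otherwise, up to permutation, $\zeta^0=(\zeta_1^0,-\zeta_1^0,0,0)$. Then in \eqref{fact} the term $F[\zeta_1,-\zeta_2]$ is uniformly smooth, and $F[\zeta_3,-\zeta_4]$ does not depend on $\zeta_2$. The quotient rule gives type (B).
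\end{proof}

\subsection{Proof of Proposition \ref{pr:poly}}
Let $e_N(t)=\|\mathbf 1_{|D|\ge N}u(t)\|_2^2$ and $c_1=c_0/64$. For $N\ge1$ put
\[
Q=\int u\,a(D/N)u\,dx,\qquad Q_4=N^{-\alpha}\mathcal M(m(\cdot/N);u,u,u,u).
\]
Then $e_N\le Q\le e_{N/2}$. In each piece of $Q_4$, place two high-frequency factors in $L^2$ and the other two in $L^\infty$. This gives $|Q_4|\le CN^{-\alpha}e_{c_1N}$.

By symmetrization,
\[
Q'=\pm\tfrac16\mathcal M\Big(i\sum_j\xi_ja(\xi_j/N);u,u,u,u\Big).
\]
This is also the contribution of the linear part of the equation to $\pm\frac16Q_4'$. Therefore
\begin{equation}\label{six}
\frac d{dt}\big(Q\mp\tfrac16Q_4\big)=\tfrac16N^{-\alpha}\sum_{j=1}^4\mathcal M\big(m(\cdot/N);u,\dots,u^2u_x,\dots,u\big),
\end{equation}
with $u^2u_x$ in the $j$th slot. The differentiation is legitimate since $m$ is bounded and $u\in C([0,T);H^3)$.

We claim that each $m_{R,l}$ contributes at most $CR^{-\alpha}\|u_x\|_\infty e_{c_1N}$ to the sum in \eqref{six}. This is clear if two high-frequency slots are occupied by $u$, since we can then place $u^2u_x$ in $L^\infty$. That covers type (A), and the slots $j=3,4$ of type (B).

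For the slots $j=1,2$ of type (B), put $N'=RN$. Let $P$ be a smooth frequency cutoff, equal to $1$ for $c_0N'\le|\xi|\le2N'$ and supported in $c_0N'/2\le|\xi|\le3N'$. We may insert $P$ in the first two slots. Put $w=Pu$. Split $u=u_{\rm lo}+u_{\rm hi}$ smoothly, with $u_{\rm lo}$ at frequencies $\le c_0N'/8$ and $u_{\rm hi}$ at frequencies $\ge c_0N'/16$. Then
\[
P(u^2u_x)-u^2w_x=[P,u^2]\partial_xu_{\rm hi}+P\big((u^2-u_{\rm lo}^2)\partial_xu_{\rm lo}\big).
\]
By the standard bound $\|[P,b]\partial_xv\|_2\le C\|b_x\|_\infty\|v\|_2$, the right side has $L^2$ norm at most $C\|u_x\|_\infty\|u_{\rm hi}\|_2$, which is acceptable.

Let $k$ be the kernel of $m_{R,l}(\cdot/N)$. What remains of the two terms is
\[
\iint k(y)\big[(u^2w_x)(x)w(x+y_2)+w(x)(u^2w_x)(x+y_2)\big]u(x+y_3)u(x+y_4)\,dx\,dy .
\]
Replace $u^2(x+y_2)$ by $u^2(x)$. The error is acceptable, because $\int|y_2k|\,dy\le CR^{-\alpha}/N'$ and $\|w_x\|_2\le CN'\|w\|_2$. The bracket becomes $u^2(x)\partial_x[w(x)w(x+y_2)]$, and an integration by parts in $x$ proves the claim.

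Now sum over $R$ and $l$, and integrate \eqref{six}. With $E_N=\sup_{[0,t]}e_N$ we obtain
\[
E_N\le CN^{-6}+CN^{-\alpha}I(t)E_{c_1N},\qquad N\ge1 .
\]
Choose $N_*=(C'I(t))^{1/\alpha}\ge1$ so that $CN^{-\alpha}I(t)\le c_1^6/2$ for $N\ge N_*$. The number $Z=\sup_{N>0}N^6E_N$ is finite, since $u\in C([0,t];H^3)$. It satisfies
\[
Z\le\max\big(N_*^6\|\phi\|_2^2,\ C+Z/2\big),
\]
so $Z\le CN_*^6$. By Bernstein's inequality, for every $N\ge1$,
\[
\|u_x(t)\|_\infty\le CMN+CN_*^3N^{-3/2}.
\]
The choice $N=N_*^{6/5}$ completes the proof. \qed

\end{document}
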